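\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\prob}{Prob}

\begin{document}

\title{Tight bounds for untangling polygons and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To untangle a straight-line drawing of a planar graph is to remove all its crossings by relocating vertices. We prove that the number of vertices of the cycle $C_n$ that can be kept in place in the worst case is $\Theta(n^{2/3})$. This closes the gap between the lower bound of Cibulka and the upper bound of Pach and Tardos. The upper bound $O(n^{2/3})$ extends to all 3-vertex-connected planar graphs. Among connected planar graphs of maximum degree $\Delta$, the largest value of this parameter is $\Theta(n^{2/3}+n^{3/5}\Delta^{1/5}+\Delta)$, except possibly when $\Delta=n^{3/4+o(1)}$, where our bounds differ by a factor $O(\log n)$.
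\end{abstract}

\section{Introduction}

Every planar graph has a crossing-free drawing with straight edges. A straight-line drawing with crossings can therefore be repaired by relocating some of its vertices. This is known as \emph{untangling}, and the vertices that stay in place are said to be \emph{fixed}.

Edges of a \emph{drawing} are segments unless we call the drawing \emph{curved}, and a \emph{plane} drawing is one without crossings. For a planar graph $G$ and an injective map $\delta\colon V(G)\to\mathbb R^2$, put
\[
\fix(G,\delta)=\max_{\beta\text{ plane drawing of }G}|\{v:\beta(v)=\delta(v)\}|,
\qquad \fix(G)=\min_\delta\fix(G,\delta).
\]

The subject began in 1998 with Watanabe's question of how large $\fix(C_n)$ is. Pach and Tardos~\cite{PT} proved $\fix(C_n)=O((n\log n)^{2/3})$, and Cibulka~\cite{Cib} proved $\fix(C_n)\ge(2^{-5/3}-o(1))n^{2/3}$. The recent survey~\cite{DM} still lists these as the best known bounds. We show that
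\[
\fix(C_n)=\Theta(n^{2/3}),
\]
and we raise the constant in the lower bound from $2^{-5/3}$ to $1/2$.

The minimum of $\fix(G)$ over planar graphs on $n$ vertices lies between $\Omega(n^{1/4})$~\cite{Bose} and $O(n^{0.4948})$~\cite{CTU}. Our other results concern the opposite extreme, that is, upper bounds valid for every graph in a class. For a connected planar graph of maximum degree $\Delta$ and diameter $d$, Cibulka~\cite{Cib} showed
\[
\fix(G)=O\Bigl(\sqrt{n\Delta}\,\log n+\min\bigl\{(n\log n)^{2/3},\sqrt{nd}\,\log n\bigr\}\Bigr).
\]
Theorem~\ref{thm:diam} removes all the logarithms from this bound. The term $\sqrt{n\Delta}$ turns out to overestimate the effect of large degrees, and Theorem~\ref{thm:deg} replaces it. The table gives the maximum of $\fix(G)$ over several classes of connected planar graphs on $n$ vertices. Here $\Delta$ and $d$ are upper bounds on the degree and the diameter, and $\varepsilon>0$ is a constant.

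\begin{center}
\begin{tabular}{c|c|c}
Graph class & Earlier upper bound & This paper\\ \hline
Cycles & $O((n\log n)^{2/3})$ \cite{PT} & $\Theta(n^{2/3})$\\
3-vertex-connected ($n$ even) & $O((n\log n)^{2/3})$ \cite{Cib} & $\Theta(n^{2/3})$\\
$\Delta=3$, \ $4\log n\le d\le n^{1/3}$ & $O(\sqrt{nd}\log n)$ \cite{Cib} & $\Theta(\sqrt{nd})$\\
$2\le\Delta\le n^{1/3}$ & $O(\sqrt{n\Delta}\log n+(n\log n)^{2/3})$ \cite{Cib} & $\Theta(n^{2/3})$\\
$n^{1/3}\le\Delta\le n^{3/4}/\log^{5/4}n$ & $O(\sqrt{n\Delta}\log n)$ \cite{Cib} & $\Theta(n^{3/5}\Delta^{1/5})$\\
$n^{3/4+\varepsilon}\le\Delta<n$ & $O(\sqrt{n\Delta}\log n)$ \cite{Cib} & $\Theta(\Delta)$
\end{tabular}
\end{center}

Between the last two rows a factor $O(\log n)$ remains undetermined. We also do not determine the asymptotic constant for cycles.

The lower bounds are proved in Section~\ref{sec:lb} and the upper bounds in Section~\ref{sec:ub}. Logarithms are binary, and the constants in the asymptotic notation are absolute, except that in the last row of the table they depend on $\varepsilon$.

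\section{Algorithms for untangling cycles and trees}\label{sec:lb}

Let $\delta$ be given. After a rotation its points have distinct $x$-coordinates, and we write $v\prec v'$ if $\delta(v)$ lies to the left of $\delta(v')$. A simple closed curve is \emph{proper} for a curved plane drawing if it starts in the outer face and its intersection with each edge, endpoints included, is empty, a single point, or the whole edge. The following result of Da Lozzo et al.~\cite{DL} and Dujmovi\'c et al.~\cite{DFGMR} lets us work with curved drawings. For this form of it see \cite[Theorem~1]{DM}.

\begin{lemma}\label{lem:free}
If a proper curve of some curved plane drawing of $G$ passes through vertices $v_1\prec\dots\prec v_t$ in this order, then $\fix(G,\delta)\ge t$.
\end{lemma}

Suppose that a path is to be drawn along an arc that crosses a given curve $q$ times between its ends. If the path has at least $q+2$ edges, its inner vertices can be placed so that every edge meets the curve at most once. We use this without further mention.

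A \emph{serpentine} is a curve that runs along an odd number of horizontal \emph{rows}, one below another, turning around at the sides. It traverses the odd rows from left to right and the even rows from right to left. It can be closed up by passing below it and then to its left. The next lemma adapts the layer algorithm of Cibulka~\cite{Cib}.

\begin{lemma}\label{lem:layers}
Let $U$ be a set of $8l^3$ vertices lying on some disjoint paths. There is a set $S\subseteq U$ of $2l^2$ vertices that can be placed on the first $2l$ rows of a serpentine with $2l+1$ rows so that the following holds.
\begin{enumerate}
\item The serpentine visits $S$ in the order $\prec$.
\item The subpaths spanned by $S$ can be drawn as $x$-monotone curves with disjoint horizontal projections, each edge lying in the serpentine or meeting it at most once.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the vertices consecutive indices along the paths, one path after another. For $i=1,\dots,l$, take the $4l^2$ first remaining vertices of $U$ in the order $\prec$. By the Erd\H os--Szekeres lemma~\cite{ES}, they contain $2l$ vertices whose indices are monotone in this order. These form the $i$th \emph{layer}. Discard the $4l^2$ vertices taken, and also every vertex whose index is within $2(l-i)+1$ of an index in the layer. We never run out of vertices, because
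\[
l\cdot4l^2+2l\sum_{i=1}^l\bigl(4(l-i)+2\bigr)=8l^3 .
\]

Let $S$ be the union of the layers. Put the $i$th layer on row $2i-1$ if its indices increase and on row $2i$ otherwise, using the index as the horizontal coordinate. This gives the first property.

Consider two vertices of $S$ that are successive on one of the paths. If they are in the same layer, join them along the row if they are adjacent, and just above the row if they are not. If they are in layers $i<j$, join them along a segment. It crosses at most $2(j-i)$ rows, and the subpath has at least $2(l-i)+2\ge2(j-i)+2$ edges.
\end{proof}

\begin{theorem}\label{thm:cyc}
$\fix(C_n)\ge\frac12n^{2/3}-O(n^{1/3})$.
\end{theorem}

\begin{proof}
Let $l$ be the largest integer with $8l^3+4l\le n$, and apply Lemma~\ref{lem:layers} to a path of $8l^3$ vertices of $C_n$. The part of the cycle not yet drawn has more than $4l$ edges. Lead it vertically up from the last vertex of $S$, above the top row, and down to the first vertex of $S$. It crosses at most $4l-2$ rows. The closed-up serpentine is now a proper curve, so $\fix(C_n,\delta)\ge2l^2$.
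\end{proof}

For trees we need a version of the Erd\H os--Szekeres lemma for colored sequences. Its proof uses the classical fact that the fractional parts $\{a\sqrt2\}$ have only short monotone subsequences; compare~\cite{BS}.

\begin{lemma}\label{lem:colors}
Let the terms of a sequence of length $N$ be colored by integers. There are disjoint intervals $I_1,\dots,I_r$ of the sequence, listed from left to right, and strictly monotone colors $c_1,\dots,c_r$ such that $\sum_i\sqrt{w_i}\ge\sqrt N/3$, where $w_i$ is the number of terms of color $c_i$ in $I_i$.
\end{lemma}

\begin{proof}
Give the $a$th term of color $c$ the value $c+\{a\sqrt2\}$, and take a subsequence of length at least $\sqrt N$ with monotone values. Let $c_1,\dots,c_r$ be its colors. Its $h_i$ terms of color $c_i$ are consecutive in it, and we let $I_i$ be the shortest interval containing them.

For integers $q\ge1$ and $p$ with $|q\sqrt2-p|<1$ we have $|q\sqrt2-p|\ge1/(q\sqrt2+p)\ge1/(4q)$. Hence two successive chosen terms of color $c_i$, with numbers $a<a'$, satisfy
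\[
(a'-a)\cdot\bigl|\{a'\sqrt2\}-\{a\sqrt2\}\bigr|\ge1/4 .
\]
Over the $h_i-1$ such pairs, the first factors sum to at most $w_i$ and the second to at most $1$. The Cauchy--Schwarz inequality gives $(h_i-1)/2\le\sqrt{w_i}$, so $h_i\le3\sqrt{w_i}$.
\end{proof}

\begin{theorem}\label{thm:trees}
Let $m,D,L$ be positive integers with $mD\ge2$ and $D\min\{m,L\}\le L^3$. Choose $m$ vertices of any tree, called hubs, and attach to each of them $D$ paths of $4L$ new vertices, called legs. The resulting tree $T$ satisfies
\[
\fix(T)=\Omega\Bigl(\min\bigl\{mD,\ L\sqrt{mD}+Lm^{1/3}D^{2/3}\bigr\}\Bigr).
\]
\end{theorem}

\begin{proof}
Draw the original tree with its vertices on a horizontal line and its edges as non-crossing arcs above the line. Number the hubs from left to right. The last $L$ vertices of each leg are \emph{candidates}, colored by the number of their hub. A leg becomes \emph{used} when one of its vertices is selected.

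We select vertices in at most $L$ rounds, stopping early once $mD/2$ legs are used. In each round we take the first $N=\lfloor mD/2\rfloor$ candidates in the order $\prec$ that lie on unused legs and were not taken before. They exist, since the unused legs carry more than $mDL/2\ge LN$ candidates. They come after all candidates taken in earlier rounds.

Apply Lemma~\ref{lem:colors} to these $N$ candidates. The $w_i$ candidates of color $c_i$ in $I_i$ form a \emph{group}. Note that $w_i\le\min\{N,DL\}\le L^3$. If $w_i\ge8$, we select vertices of the group by Lemma~\ref{lem:layers} with $l=\lfloor w_i^{1/3}/2\rfloor$. Otherwise we select one vertex and put it on a serpentine with one row. In both cases at least $w_i^{2/3}/8$ vertices are selected, and at most $L$ rows lie above any of them. There are at most $m$ groups in the round, so by the power mean inequality
\[
\sum_iw_i^{2/3}\ge\max\Bigl\{\tfrac13\sqrt N,\ m^{-1/3}\bigl(\tfrac13\sqrt N\bigr)^{4/3}\Bigr\}
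=\Omega\bigl(\sqrt{mD}+m^{1/3}D^{2/3}\bigr).
\]
Whether or not we stop early, the total number of selected vertices is as claimed.

It remains to find a proper curve. Below the hubs, draw a large serpentine with $2L+1$ rows, and reserve a narrow vertical strip under each hub. Each group gets a small box in the strip of its hub. For the groups of round $j$, the boxes lie on row $2j-1$ if their colors increase and on row $2j$ otherwise. We choose all the boxes with disjoint horizontal projections. Inside a box, the row is replaced by the serpentine of the group together with its subpaths, mirrored if the row is even. The resulting curve visits all selected vertices in the order $\prec$.

The selected vertices of a used leg all belong to one group. Lead the leg from its hub to a point above the top row, and then vertically down to its first selected vertex. It crosses at most $(2L-1)+L$ rows on the way, and this part of it has at least $3L+1$ edges. Draw the unused legs and the remaining ends of the used legs very small, so that they avoid the curve. Lemma~\ref{lem:free} now applies.
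\end{proof}

\section{Upper bounds}\label{sec:ub}

A sequence of distinct vertices of $G$ is \emph{realizable} if, in some plane drawing of $G$, its terms lie on a circle in this clockwise order. Let $f(G,\sigma)$ be the maximum length of a realizable subsequence of $\sigma$. If $\sigma$ is an ordering of $V(G)$, then placing the vertices on a circle in this order shows that $\fix(G)\le f(G,\sigma)$. If $\sigma$ is a concatenation of sequences $\sigma_i$, and $G_i$ is a subgraph of $G$ containing the terms of $\sigma_i$, then
\begin{equation}\label{eq:sub}
f(G,\sigma)\le\sum_if(G_i,\sigma_i).
\end{equation}

As in~\cite{PT}, we bound the number of realizable sequences by means of the crossing number $\crn$ and the following theorem.

\begin{lemma}[Pach, Shahrokhi and Szegedy~\cite{PSS}]\label{lem:pss}
The vertices of a graph $H$ with $s\ge2$ vertices can be split into two parts, each of size at most $2s/3$, that are joined by at most $1.58\bigl(16\crn(H)+\sum_v\deg(v)^2\bigr)^{1/2}$ edges.
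\end{lemma}

Pach and Tardos cut the graph into small pieces and spend $\Theta(\log t)$ bits on each cut edge, where $t$ is the number of vertices. This is the source of their logarithm. We instead number the pieces along a separator tree and record only differences of numbers, a device used for graph compression by Blandford, Blelloch and Kash~\cite{BBK}. A related parameter of permutations, the meandering number, is studied in~\cite{DT}.

\begin{lemma}\label{lem:count}
There is a constant $c_0$ with the following property. Let $B$ be a disjoint union of at most $u$ paths with $t$ vertices in total, and let $k$ be a positive integer. Then there are at most $t^u(c_0k)^t$ orderings of $V(B)$ for which the path $R$ joining consecutive terms satisfies $\crn(B\cup R)\le kt$.
\end{lemma}

\begin{proof}
Take such an ordering. The graph $H=B\cup R$ has maximum degree at most $4$. Split $V(H)$ recursively by Lemma~\ref{lem:pss} until only single vertices remain. Splitting a set $X$ cuts at most $7\sqrt{\crn(H[X])+|X|}$ edges. List the vertices so that every set of the recursion is an interval, and give the vertex in position $p$ the label $\lceil p/k\rceil$. Denote the label of $v$ by $\varphi(v)$. Each label is used at most $k$ times.

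For $j\ge0$, say that a set $X$ of the recursion has \emph{level} $j$ if $k(3/2)^j<|X|\le k(3/2)^{j+1}$. The sets of level $j$ are pairwise disjoint. So there are at most $(2/3)^jt/k$ of them, and their values of $\crn(H[X])+|X|$ sum to at most $2kt$. By the Cauchy--Schwarz inequality, the number of edges cut at level $j$ is at most
\[
7\sqrt{(2/3)^j\,t/k}\cdot\sqrt{2kt}\le10\,(2/3)^{j/2}\,t .
\]
The labels of the ends of such an edge differ by at most $2^{j+1}$. Every other edge is cut in a set of size at most $k$, so the labels of its ends differ by at most $1$. Therefore
\begin{equation}\label{eq:cost}
\sum_{vv'\in E(H)}\log\bigl(1+|\varphi(v)-\varphi(v')|\bigr)\le2t+10t\sum_{j\ge0}(j+2)(2/3)^{j/2}=bt
\end{equation}
for a constant $b$.

An integer sequence $(a_i)$ with $\sum_i\log(1+|a_i|)\le bt$ satisfies $\prod_i(1+|a_i|)^{-2}\ge4^{-bt}$. Since $\sum_{a\in\mathbb Z}(1+|a|)^{-2}<3$, there are at most $(3\cdot4^b)^t$ such sequences of any given length not exceeding $t$.

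The map $\varphi$ is determined by the first label on each path of $B$ and the differences along the edges of $B$. By~\eqref{eq:cost}, there are at most $t^u(3\cdot4^b)^t$ possibilities for it. In the same way, there are at most $t(3\cdot4^b)^t$ possibilities for the sequence of labels along $R$. Once both are known, each term of the ordering is one of at most $k$ vertices. The number of orderings is thus at most $t^{u+1}(3\cdot4^b)^{2t}k^t$, and $t\le2^t$.
\end{proof}

Let $T$ be a rooted forest and $F\subseteq V(T)$. Write $T_F$ for the subforest formed by $F$ and all ancestors of its vertices, and $d_v$ for the number of children of $v$ in $T_F$. Every leaf of $T_F$ is in $F$. Hence, in a component containing $j$ vertices of $F$,
\begin{equation}\label{eq:leaves}
\sum_{v:\,d_v\ge1}(d_v-1)\le j .
\end{equation}
For a positive integer $k$ put
\[
\omega_k(F)=\prod_{v:\,d_v\ge1}\lceil d_v/k\rceil^{d_v-1}.
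\]
The next proof builds on the depth-first walk used in~\cite{Cib}. We let the walk follow the order of the edges around each vertex approximately, and $\omega_k(F)$ counts the choices this introduces.

\begin{lemma}\label{lem:prob}
There is a constant $c$ with the following property. Let $T$ be a rooted forest with at most $u$ components, and let $k,t$ be positive integers such that $|V(T_F)|\le kt$ whenever $|F|=t$. Then a uniformly random ordering $\sigma$ of $V(T)$ satisfies
\[
\prob[f(T,\sigma)\ge t]\le t^u\Bigl(\frac{ck}{t}\Bigr)^t\sum_{|F|=t}\omega_k(F).
\]
\end{lemma}

\begin{proof}
Fix a reference order of $V(T)$. Let $F$ be a set of $t$ vertices, and consider a realizable ordering of $F$ together with a plane drawing that realizes it. Draw the path $R$ of this ordering along the circle.

At each vertex $v$ of $T_F$, list the children clockwise, starting after the edge to the parent, or anywhere if $v$ is a root. Cut the list into $\lceil d_v/k\rceil$ consecutive blocks of at most $k$ children. Traverse each component of $T_F$ depth first, taking the blocks in their order and the children within a block in the reference order. In each component, join the vertices of $F$ into a path in the order of their first visits. Let $B$ be the union of these paths. It depends only on the block number of each child. By~\eqref{eq:leaves} and $\lceil d_v/k\rceil\le2^{d_v-1}$, there are at most $2^t\omega_k(F)$ possibilities for $B$.

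We claim that $\crn(B\cup R)=O(kt)$. Surround every vertex of $T_F$ by a small disc. Outside the discs, draw the two traversals of each edge as two parallel segments close to it. Draw each passage of the walk through a vertex $v$ as a chord of its disc. There are at most $d_v+1$ such chords.

A chord joins edges of one block, or of two consecutive blocks, or the parent edge to itself or to the first or last block. So its ends lie on an arc of the boundary of the disc that contains at most $4k$ ends of segments, and it crosses at most $4k$ other chords. A disc with $d_v\le1$ contains at most one crossing. By~\eqref{eq:leaves}, all other discs together contain at most $\sum_{d_v\ge2}4k(d_v+1)\le12kt$ crossings.

For $v\in F$, bend the first passage so that it goes through $v$; if $v$ is a root, start the walk with a segment from $v$. This adds at most $2d_v$ crossings. Each edge of $B$ is now drawn as a part of the walk. The walks consist of $O(|V(T_F)|)=O(kt)$ segments, each of which meets the circle at most twice. After a small perturbation we obtain a drawing of $B\cup R$ with $O(kt)$ crossings, as claimed.

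By Lemma~\ref{lem:count}, the set $F$ has at most $t^u(c'k)^t\omega_k(F)$ realizable orderings, where $c'$ is a constant. Each of them is induced by $\sigma$ with probability $1/t!\le(e/t)^t$. Sum over $F$.
\end{proof}

\begin{theorem}\label{thm:diam}
A connected planar graph $G$ with $n\ge2$ vertices, maximum degree $\Delta$ and diameter $d$ satisfies
\[
\fix(G)=O\Bigl(\sqrt{n\Delta}+\min\bigl\{n^{2/3},\sqrt{nd}\bigr\}\Bigr).
\]
In particular, together with Theorem~\ref{thm:cyc}, $\fix(C_n)=\Theta(n^{2/3})$.
\end{theorem}

\begin{proof}
Let $T$ be a breadth-first search tree of $G$, and let $K$ be a large constant. Put
\[
\tau=\sqrt{n\Delta}+\min\{n^{2/3},\sqrt{nd}\},\qquad t=\lceil K\tau\rceil,\qquad k=\Delta+\min\{\lceil n^{1/3}\rceil,d+1\}.
\]
Let $|F|=t$. We always have $|V(T_F)|\le(d+1)t$. If $\lceil n^{1/3}\rceil\le d$, then $t\ge n^{2/3}$, and so $|V(T_F)|\le n\le n^{1/3}t$. In either case $|V(T_F)|\le kt$. Moreover $\omega_k(F)=1$ and $nk\le2\tau^2$. Lemma~\ref{lem:prob} gives
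\[
\prob[f(T,\sigma)\ge t]\le t\Bigl(\frac{ck}{t}\Bigr)^t\Bigl(\frac{en}{t}\Bigr)^t\le\Bigl(\frac{4ec}{K^2}\Bigr)^t<1 .
\]
Thus $\fix(G)\le f(T,\sigma)<t$ for some $\sigma$.
\end{proof}

For large degrees we use an ordering that is random only locally. It is built from the next three lemmas.

\begin{lemma}\label{lem:forest}
Let $y\ge2$ and $Q\ge2$. Let $T$ be a forest with at most $y$ vertices and $u$ components, each having at most $\sqrt y$ vertices. Then some ordering $\sigma$ of $V(T)$ satisfies
\[
f(T,\sigma)=O\bigl(Qy^{2/3}+u\log y/\log Q\bigr).
\]
\end{lemma}

\begin{proof}
Root the components arbitrarily. Put $k=\lceil y^{1/3}\rceil$, $z=y^{-1/3}/12$ and
\[
t=\bigl\lceil K(Qy^{2/3}+u\log y/\log Q)\bigr\rceil
\]
for a large constant $K$. Then $y\le kt$, and we may assume that $t\le y$.

In a component containing $j$ vertices of $F$ we have $d_v\le j$. By~\eqref{eq:leaves}, this component contributes a factor of at most $\lceil j/k\rceil^j$ to $\omega_k(F)$. If it has $g\le\sqrt y$ vertices, then $2egz/k\le1/2$, and so
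\[
\sum_j\binom gj\lceil j/k\rceil^jz^j\le e^{gz}+\sum_{j>k}\Bigl(\frac{2egz}{k}\Bigr)^j\le2e^{gz}.
\]
Multiplying over the components gives $\sum_{|F|=t}\omega_k(F)\le2^ue^{yz}z^{-t}\le2^u(12ey^{1/3})^t$. By Lemma~\ref{lem:prob},
\[
\prob[f(T,\sigma)\ge t]\le(2y)^u\Bigl(\frac{24ec\,y^{2/3}}{t}\Bigr)^t\le y^{2u}Q^{-t}\Bigl(\frac{24ec}{K}\Bigr)^t<1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:arcs}
Take a plane drawing of a forest of $m$ rooted trees of height at most $L$, where $L\ge1$, and at most $W$ pairwise disjoint closed arcs of a circle that avoids the roots. Then at most $4W+16mL$ pairs consisting of a tree and an arc intersect.
\end{lemma}

\begin{proof}
We use random sampling in the manner of Clarkson and Shor~\cite{CS}. Let $I$ be the number of intersecting pairs. For each of them choose a path in the drawing that starts at the root of the tree and stops at its first point on the arc. It consists of at most $L$ segments, so it meets at most $2L$ arcs.

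Keep each arc independently with probability $p=1/(4L)$. A pair \emph{survives} if its arc is kept and its path meets no other kept arc. This has probability at least $p(1-p)^{2L}\ge p/2$.

In each tree, the paths of the surviving pairs, with their last points removed, form a connected set that avoids the kept arcs. Contracting these sets and the kept arcs shows that the surviving pairs are the edges of a simple planar bipartite graph. Such a graph has at most twice as many edges as vertices. Taking expectations, $pI/2\le2(m+pW)$.
\end{proof}

\begin{lemma}\label{lem:hubs}
Let $H$ be a forest of $m$ rooted trees. Suppose that every root has at most $D\le n$ children and that the subtree of each of these children has at most $L$ vertices. For every $Q\ge2$, the non-root vertices have an ordering $\sigma$ with
\[
f(H,\sigma)=O\bigl(mL+Q(mL)^{1/3}(DL)^{2/3}+D\log n/\log Q\bigr).
\]
\end{lemma}

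\begin{proof}
Put $W=2mL$, $y=\lceil DL/W\rceil$ and $g=\lceil\sqrt y\rceil$. Call the subtree of a child of a root a \emph{leg}. A depth-first walk around a leg is a sequence of fewer than $2L$ vertices. Cut it into at most $\lceil2L/g\rceil\le W$ runs of at most $g$ terms. Each run spans a subtree with at most $\min\{g,L\}$ vertices, called a \emph{chunk}. Assign every vertex of the leg to one chunk containing it.

For each root $i$, list its chunks leg by leg and deal them cyclically into $W$ \emph{windows}. Chunks of one leg fall into different windows. So the chunks of root $i$ in window $a$ are disjoint, and they are the components of a forest $H_{i,a}$. Their number is at most
\[
1+\frac DW+\frac{2DL}{gW}\le\frac DW+3\sqrt y .
\]
They have at most $g+DL/W+2DL/W\le4y$ vertices in total, and each has at most $g\le\sqrt{4y}$ vertices.

Apply Lemma~\ref{lem:forest} to $H_{i,a}$, and delete from the resulting ordering the vertices assigned to other chunks. Since $\sqrt y\log(4y)=O(y^{2/3})$, we obtain a sequence $\sigma_{i,a}$ of length at most $4y$ with
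\[
f(H_{i,a},\sigma_{i,a})=O\Bigl(Qy^{2/3}+\frac DW\cdot\frac{\log n}{\log Q}\Bigr).
\]
Let $\sigma$ be the concatenation of these sequences, window by window.

Consider a drawing of $H$ that realizes a subsequence of $\sigma$. We may perturb the roots off the circle. Terms from different windows lie on disjoint arcs. By Lemma~\ref{lem:arcs}, the subsequence therefore meets only $O(W)$ of the sequences $\sigma_{i,a}$. If $DL\le W$, then $y=1$ and its length is $O(W)$. Otherwise $y\le2DL/W$, and multiplying the last displayed bound by $O(W)$ proves the lemma.
\end{proof}

From now on let $2\le\Delta<n$ and
\[
\Phi=n^{2/3}+n^{3/5}\Delta^{1/5}+\Delta .
\]

\begin{theorem}\label{thm:deg}
A connected planar graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies
\[
\fix(G)=O\Bigl(\Phi+\frac{\Delta\log n}{\log(2+\Delta^4/n^3)}\Bigr).
\]
\end{theorem}

\begin{proof}
Put $\rho=2+\Delta^4/n^3$ and $\tau=\Phi+\Delta\log n/\log\rho$. We may assume that $\tau\le n$. Let $k=\lceil n/\tau\rceil\le2n/\tau$. Since $\tau^5\ge\max\{n^3\Delta,\Delta^5\}\ge\rho n^3\Delta/3$, we have
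\begin{equation}\label{eq:tau}
(\rho nDk^2)^{1/3}\le(12D/\Delta)^{1/3}\,\tau\qquad\text{for every }D>0 .
\end{equation}

Root a spanning tree of $G$. A vertex is \emph{big} if its subtree has more than $k$ vertices; the root is big. A \emph{leg} at a big vertex is the subtree of a child that is not big. The legs are pairwise disjoint. Rank the legs at each big vertex by non-increasing size.

Let $T_0$ consist of the big vertices and the legs of rank at most $k$. For $D=k,2k,4k,\dots$ with $D<\Delta$, let $U_D$ be the set of vertices in legs of ranks $D+1,\dots,2D$. These sets partition $V(G)$. We order each part separately and then apply~\eqref{eq:sub}.

\medskip\noindent\emph{The tree $T_0$.}
Let $A=\tau/n^{2/3}\ge1$ and $t=\lceil K\tau\rceil$ for a large constant $K$. Then $n\le kt$. From $\Delta\le\tau^5/n^3$ we get $\lceil\Delta/k\rceil\le2A^6$.

Let $b_v$ be the number of big children of $v$. The big vertices form a tree with fewer than $n/k\le\tau$ leaves, so $\sum_{b_v\ge2}b_v\le2\tau$. Every vertex of $T_0$ has at most $k+b_v$ children. Hence $d_v>2k$ implies $b_v\ge2$ and $d_v<2b_v$. By~\eqref{eq:leaves}, the vertices with $d_v\le2k$ contribute a factor of at most $2^t$ to $\omega_k(F)$. So $\omega_k(F)\le2^t(2A^6)^{4\tau}$ for every set $F$ of $t$ vertices of $T_0$. For $K\ge8$ with $K^2\ge16ec$, Lemma~\ref{lem:prob} gives
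\[
\prob[f(T_0,\sigma)\ge t]\le\Bigl(\frac{8ec}{K^2A^3}\Bigr)^t(2A^6)^{4\tau}\le(2A^3)^{-8\tau}(2A^6)^{4\tau}<1 .
\]
Thus $T_0$ contributes $O(\tau)$.

\medskip\noindent\emph{The sets $U_D$.}
Call a big vertex $v$ with more than $D$ legs a \emph{hub}, and let $L_v$ be the size of its leg of rank $D$. Then $1\le L_v\le k$ and $\sum_vL_v\le n/D$. The legs at $v$ that lie in $U_D$ have at most $L_v$ vertices each.

Given a sequence $k=\lambda_0>\lambda_1>\cdots$ tending to $0$, put $v$ into class $i$ if $\lambda_{i+1}<L_v\le\lambda_i$. Suppose that class $i$ has $m_i>0$ hubs; then $m_i\le n/(D\lambda_{i+1})$. Apply Lemma~\ref{lem:hubs}, with $L=\lfloor\lambda_i\rfloor$ and some $Q_i\ge2$, to these hubs and their legs in $U_D$. The class contributes
\begin{equation}\label{eq:class}
O\Bigl(m_i\lambda_i+Q_i\bigl(nD\lambda_i^3/\lambda_{i+1}\bigr)^{1/3}+D\log n/\log Q_i\Bigr).
\end{equation}
We distinguish two ranges of $D$.

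\begin{enumerate}
\item[(a)] If $D\le n^{3/5}$, take $\lambda_i=k/2^i$ and $Q_i=2$. The first terms of~\eqref{eq:class} sum to at most $2\sum_vL_v\le2n/D$. The second terms decrease geometrically, and there are $O(\log n)$ nonempty classes. By~\eqref{eq:tau}, the set $U_D$ contributes
\[
O\bigl(n/D+(D/\Delta)^{1/3}\tau+D\log^2n\bigr).
\]
The sum over these values of $D$ is $O(n/k+\tau+n^{3/5}\log^2n)=O(\tau)$.

\item[(b)] If $D>n^{3/5}$, take $\lambda_i=k\rho^{(1-2^i)/2}$ and $Q_i=2\rho^{2^i/12}$. There are at most $n/D$ hubs, so the first terms sum to at most $nk/D$. The second term equals $2(\rho nDk^2)^{1/3}\rho^{-2^i/12}$, and the third is at most $12\cdot2^{-i}D\log n/\log\rho$. Since $\rho\ge2$, the set $U_D$ contributes
\[
O\bigl(nk/D+(D/\Delta)^{1/3}\tau+D\log n/\log\rho\bigr).
\]
Here $\Delta>n^{3/5}$, so $\tau\ge n^{18/25}$ and $k\le2n^{7/25}$. The sum over these values of $D$ is $O(n^{17/25}+\tau+\Delta\log n/\log\rho)=O(\tau)$.
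\end{enumerate}
Altogether $\fix(G)=O(\tau)$.
\end{proof}

\begin{corollary}
Let $n$ be sufficiently large.
\begin{enumerate}
\item The maximum of $\fix(G)$ over connected planar graphs with $n$ vertices and maximum degree at most $\Delta$ is $\Omega(\Phi)$ and $O(\Phi\log n)$. It is $\Theta(\Phi)$ if $\Delta\le n^{3/4}/\log^{5/4}n$, and also if $\Delta\ge n^{3/4+\varepsilon}$ for a constant $\varepsilon>0$.
\item Every 3-vertex-connected planar graph on $n$ vertices has $\fix(G)=O(n^{2/3})$. Prisms attain this bound.
\item There is a constant $a>0$ such that a connected planar graph on $n$ vertices with $\fix(G)\ge\varepsilon n$ has a vertex of degree at least $a\varepsilon n-n^{4/5}$.
\item For $4\log n\le d\le n^{1/3}$, the maximum of $\fix(G)$ over connected planar graphs with $n$ vertices, maximum degree at most $3$ and diameter at most $d$ is $\Theta(\sqrt{nd})$.
\end{enumerate}
\end{corollary}

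\begin{proof}
The upper bounds in part 1 are Theorem~\ref{thm:deg}. Part 3 also follows from it, because the last term there is $O(\Delta)$ if $\Delta\ge n^{0.76}$ and $O(n^{4/5})$ otherwise.

For the lower bound in part 1 we give three trees. The path has $\fix\ge\fix(C_n)=\Omega(n^{2/3})$. A tree with $\Delta-1$ leaves at one vertex has $\fix\ge\Delta-1$ by Lemma~\ref{lem:free}, since these leaves can be drawn in any order. These two trees suffice unless $\Delta\ge4$ and $n^{3/5}\Delta^{-4/5}\ge10$. In that case put
\[
D=\Delta-2,\qquad L=\lceil n^{2/5}\Delta^{-1/5}\rceil,\qquad m=\lfloor n^{3/5}\Delta^{-4/5}/10\rfloor .
\]
Then $5mDL\le n$, and $mD\le L^3$ because $\Delta\le n^{3/4}$. Apply Theorem~\ref{thm:trees} to a path with $n-4mDL\ge m$ vertices. Both $mD$ and $Lm^{1/3}D^{2/3}$ are of order $n^{3/5}\Delta^{1/5}$.

For part 2, a theorem of Barnette~\cite{Bar} gives a spanning tree of maximum degree at most $3$, to which we apply Theorem~\ref{thm:diam}. To untangle a prism, untangle one of its two cycles of length $n/2$ by Theorem~\ref{thm:cyc} and draw the other one alongside it.

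The upper bound in part 4 is Theorem~\ref{thm:diam}. For the lower bound put $D=1$, $L=\lfloor d/16\rfloor$ and $m=\lfloor n/(8L)\rfloor$. Take a binary tree on $n-4mL\ge n/2$ vertices with height at most $\log n$ and at least $n/4$ leaves, and use $m$ of the leaves as hubs. The tree of Theorem~\ref{thm:trees} has diameter at most $2\log n+8L\le d$, and its $\fix$ is $\Omega(\min\{n/d,\sqrt{nd}\})=\Omega(\sqrt{nd})$.
\end{proof}

\end{document}
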